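# Traversable wormholes without matter in $f(Q)$ gravity: Schwarzschild and anti-de Sitter ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $f(Q)$ gravity has static, spherically symmetric, geodesically complete traversable wormholes in vacuum. The function $f$ is fixed in advance, the coupling $f_Q$ is positive everywhere, and both the metric and the connection equations hold. We construct two families. In the first, the metric is exactly Schwarzschild on both sides of a compact core, and there is no thin shell. This family exists for $f=Q-\alpha Q^2-2\Lambda$ with $\alpha>0$ and $0<8\alpha\Lambda<1$, and for shifted power laws with exponent $0<m\le 1/2$. It also exists, with two positive masses, for every smooth $f=Q-\alpha Q^2+O(Q^3)-2\Lambda$ with $\alpha>0$ and small $\Lambda>0$. The second family is smooth, has two anti-de Sitter ends, and attains every throat radius. It exists whenever $f_Q>0$, $f_{QQ}\neq0$ and $Qf_Q<f$ at one value of $Q$, which covers the pure power law for all $0<m<1$. Test scalar fields have no growing modes on either family.

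## I. Introduction

A traversable wormhole joins two asymptotic regions through a throat that can be crossed in both directions. Early examples were found by Ellis and Bronnikov [1]. Morris and Thorne [2] showed that, in General Relativity (GR), such a throat needs matter that violates the null energy condition (NEC).

In an alternative theory of gravity, the gravitational sector may do this work instead. One candidate is $f(Q)$ gravity [3], whose variables are a metric and a flat, torsion-free connection. Wormholes threaded by anisotropic fluids have often been studied in this theory [4]. Goswami, Borah and Goswami [5] obtained fluid-supported wormholes for the power-law model with exponent $0<m<1/2$, and found damped scalar modes numerically in part of that range. They set the connection to zero in spherical coordinates. That connection is not spherically symmetric, and it leaves an off-diagonal field equation unsolved unless $f_Q$ is constant [6,7].

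The connections that respect the symmetry were classified by D'Ambrosio et al. [7], and their coincident coordinates were found by Bahamonde and Järv [8]. Dimakis et al. [9] derived the reduced Lagrangians and obtained exact vacuum solutions on one branch. The work closest to ours is that of Ayuso et al. [10]. They place consistent connections on the Ellis–Bronnikov metric and find fluids obeying the NEC, either with constant $Q$ or with a divergent $f_{QQ}$. Calzà and Sebastiani [11] found vacuum wormholes with flat sections and constant $Q$ in a special class of models. At constant $Q$, however, a flaring throat can satisfy the NEC only if $f_Q\le0$ (see Section V).

Here we remove the matter altogether while keeping $f$ smooth and $f_Q>0$. We use a connection from Refs. [7,9] on which time translations act by dilations, and we solve for the metric instead of prescribing it. To our knowledge, the resulting solutions are the first complete two-ended vacuum wormholes of $f(Q)$ gravity with positive coupling.

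Section II fixes the framework and Section III gives the reduced field equations. Section IV constructs the two families, which are stated as Results 1 and 2. Section V discusses the energy conditions, Section VI treats scalar perturbations, and Section VII concludes.

## II. Framework of $f(Q)$ gravity

We use the signature $(-,+,+,+)$, units with $8\pi G=1$, and the action

$$S=\int\Big[\tfrac12 f(Q)+\mathcal L_m\Big]\sqrt{-g}\,d^4x .\tag{1}$$

Let $L^\alpha{}_{\mu\nu}=\Gamma^\alpha{}_{\mu\nu}-\mathring\Gamma^\alpha{}_{\mu\nu}$, where a ring denotes a Levi-Civita quantity. The non-metricity scalar is

$$Q=g^{\mu\nu}\big(L^\alpha{}_{\beta\mu}L^\beta{}_{\alpha\nu}-L^\alpha{}_{\alpha\beta}L^\beta{}_{\mu\nu}\big).$$

This sign is opposite to that of Ref. [5], whose model therefore reads $f=\gamma Q^m$ with $Q>0$. Flatness of $\Gamma$ gives

$$Q=\mathring R+\mathring\nabla_\alpha J^\alpha,\qquad J^\alpha=g^{\mu\nu}L^\alpha{}_{\mu\nu}-g^{\alpha\mu}L^\nu{}_{\nu\mu}.\tag{2}$$

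We take $f$ to be smooth and write

$$F=f_Q,\qquad U=Qf_Q-f .\tag{3}$$

Where $f_{QQ}\ne0$ we regard $U$ as a function of $F$. Then $U_F=Q$ and $U_{FF}=1/f_{QQ}$.

By Eq. (2), $f=FQ-U$ equals $F\mathring R-J^\alpha\partial_\alpha F-U$ up to a divergence. Under a variation of the metric, the terms containing $\delta\mathring\Gamma$ cancel between the first two terms. This leaves

$$F\mathring G_{\mu\nu}+\tfrac12\big(U+J^\alpha\partial_\alpha F\big)g_{\mu\nu}-L^\alpha{}_{\mu\nu}\partial_\alpha F+L^\alpha{}_{\alpha(\mu}\partial_{\nu)}F=T_{\mu\nu}.\tag{4}$$

The connection is varied among flat, torsion-free connections, so $\delta\Gamma=\mathcal L_\zeta\Gamma$ for a compactly supported vector field $\zeta$. Its field equation is

$$\int\sqrt{-g}\;\delta J^\alpha\,\partial_\alpha F\;d^4x=0\quad\text{for all }\zeta .\tag{5}$$

## III. Conditions for traversable wormholes and the reduced equations

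The areal radius is not a valid coordinate at a throat, so we use the proper distance $x\in\mathbb R$:

$$ds^2=-A(x)^2dt^2+dx^2+r(x)^2d\Omega^2 .\tag{6}$$

A prime denotes $d/dx$. We call this metric a traversable wormhole if:

- $A$ is bounded below by a positive constant;
- $r\to\infty$ as $x\to\pm\infty$;
- $r$ has exactly one critical point, where $r=r_0>0$ and $r''>0$.

The shape function is $b=r(1-r'^2)$, so the last requirement is the flare-out condition $db/dr<1$ at $r_0$. Such a spacetime is geodesically complete, because the conserved energy, angular momentum and norm bound all components of a geodesic's velocity.

Choose constants $c>0$ and $0<|\nu|<1$, and a function $\psi(x)$ with $u=\psi'>0$. Let $n^i$ be the unit vector on the sphere. We take the connection that vanishes in the coordinates

$$\xi^0=e^{(\nu+2)\sigma},\qquad \xi^i=e^{\nu\sigma+\psi}\,n^i,\qquad \sigma=ct-\frac{1+\nu}{2\nu}\,\psi .\tag{7}$$

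These coordinates embed the whole spacetime in $\mathbb R^4$, so the connection is flat, torsion-free and regular at the throat. Time translations and rotations act linearly on $\xi$ and hence preserve it. In the notation of Ref. [9], this is the branch $c_1c_2\neq0$.

Define

$$a=-\frac{(1-\nu)^2}{4\nu},\qquad k=\nu c^2,\qquad V=Ar^2,\qquad E=\frac1{r^2}-\frac{k}{A^2}.\tag{8}$$

Every pair with $a>1$, $k<0$ occurs, and so does every pair with $a<0$, $k>0$. As shown in the Appendix, the off-diagonal parts of Eq. (4) vanish identically. For $T^\mu{}_\nu=\mathrm{diag}(-\rho,p_r,p_t,p_t)$, the remaining parts and the scalar $Q$ are

$$\rho=F\,\frac{1-r'^2-2rr''}{r^2}-\frac U2+F'\Big[au+\frac1u\Big(\frac1{r^2}+\frac k{A^2}\Big)-\frac{2r'}r\Big],\tag{9}$$

$$p_r=F\Big[\frac{r'^2-1}{r^2}+\frac{2A'r'}{Ar}\Big]+\frac U2+F'\Big[au-\frac Eu\Big],\tag{10}$$

$$p_t=F\Big[\frac{A''}A+\frac{r''}r+\frac{A'r'}{Ar}\Big]+\frac U2+F'\Big[\frac{A'}A+\frac{r'}r-au+\frac k{A^2u}\Big],\tag{11}$$

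$$Q=\frac{2(1+r'^2)}{r^2}+\frac{4A'r'}{Ar}-\frac2V\Big[V\Big(au+\frac Eu\Big)\Big]'.\tag{12}$$

The connection equation (5) reduces to

$$C:=VF'\Big(a-\frac E{u^2}\Big)=\text{constant}.\tag{13}$$

Differentiating Eq. (10) and using the other expressions gives the identity

$$p_r'+\frac{A'}A(\rho+p_r)+\frac{2r'}r(p_r-p_t)=\frac{uC'}V+\frac{F'}2\,(U_F-Q).\tag{14}$$

A vacuum solution is thus a set of functions $(A,r,u,F)$ with $\rho=p_r=p_t=0$, $Q=U_F(F)$ and $C$ constant.

## IV. Wormhole geometry in $f(Q)$ gravity

### A. For Schwarzschild ends

Suppose that $U$ vanishes at two values $Q_+<Q_-$, and that $f_Q>0$ and $f_{QQ}<0$ on $[Q_+,Q_-]$. Put $F_\pm=f_Q(Q_\pm)$. Then $0<F_-<F_+$, and $U$ is strictly concave and positive between these values. Consequently $Q_+<0<Q_-$.

We build a core in which $F$ rises from $F_-$ to $F_+$, and then attach an exterior of constant $F$ on each side. Throughout we take $k=-1$, $a=s^2$ with $s\ge2$, and $C=0$.

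#### 1. Equations of the core

In the core we set $u=\sqrt E/s$, which gives $C=0$. Define

$$W=V\sqrt E=r\sqrt{A^2+r^2},\qquad \vartheta=\frac{r^4}{W^2}\in(0,1),\qquad \kappa=1+3\vartheta .$$

Let a dot denote $d/d\tau=(W/A)\,d/dx$, and put $P=\dot r/r$ and $M=\dot W/W$. These definitions imply

$$r'=\sqrt{1-\vartheta}\,P,\qquad W'=AM,\qquad \dot\vartheta=2\vartheta(2P-M),\qquad F'\sqrt E=\frac{\dot F}{r^2},$$

$$A^2=\frac{(1-\vartheta)W^2}{r^2},\qquad (Ar)'=\frac Wr(M-2\vartheta P),\qquad \frac{rr'A'}{A}=PM-(1+\vartheta)P^2 .$$

Equations (9)–(12) then become

$$\begin{aligned}
r^2p_r&=F(2PM-\kappa P^2-1)+\tfrac12r^2U, & r^2(\rho+p_r)&=-2(1-\vartheta)\mathcal E_1,\\
r^2Q&=2(2PM-\kappa P^2+1)-4sM, & r^2(p_t-p_r)&=\mathcal E_2-2\vartheta\mathcal E_1,
\end{aligned}\tag{15}$$

where

$$\mathcal E_1=\frac{d(FP)}{d\tau}-s\dot F-FP(M-P),$$

$$\mathcal E_2=\frac{d(FM)}{d\tau}-s\kappa\dot F-F(4PM-2P^2-M^2-1).$$

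With $H(F)=FU(F)$, the two conditions $p_r=0$ and $Q=U_F$ are equivalent to

$$\mathcal C_1:=F^2(2PM-\kappa P^2-1)+\tfrac12r^2H=0,\qquad \mathcal C_2:=r^2H_F-4F(1-sM)=0 .\tag{16}$$

We use $F$ as the independent variable and write $h=d\tau/dF$. The definitions of $P$ and $M$, together with $\mathcal E_1=\mathcal E_2=0$, read

$$\begin{aligned}
r_F&=rPh, & (FP)_F&=s+FP(M-P)h,\\
\vartheta_F&=2\vartheta(2P-M)h, & (FM)_F&=s\kappa+F(4PM-2P^2-M^2-1)h .
\end{aligned}\tag{17}$$

Along this system the constraints obey

$$(\mathcal C_1)_F=2Ph\,\mathcal C_1+\tfrac12\mathcal C_2,\qquad (\mathcal C_2)_F=2Ph\,\mathcal C_2+4(D-sFNh),$$

where

$$D=s^2\kappa-1+\tfrac14r^2H_{FF},\qquad N=1-\frac{2P}s+P^2+(M-P)^2 .$$

Since $s\geq2$, we have $N\ge Z^2/2>0$, with $Z=[1+P^2+(M-P)^2]^{1/2}$. We therefore close the system by

$$h=\frac D{sFN}.\tag{18}$$

The system (17)–(18) is smooth and preserves the constraints (16). We start it at $F=F_+$ with

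$$\vartheta=\vartheta_+\in(0,1),\qquad P=\kappa_+^{-1/2},\qquad M=\kappa_+^{1/2},\qquad r^2=\frac{4(s\sqrt{\kappa_+}-1)}{|Q_+|},\tag{19}$$

where $\kappa_+=1+3\vartheta_+$. These data satisfy Eq. (16), because $H=0$ and $H_F=F_+Q_+$ at $F_+$.

Suppose the solution reaches $F_-$ with $D>0$ and $0<\vartheta<1$ throughout. Then

$$W=r^2/\sqrt\vartheta,\qquad A=r\sqrt{(1-\vartheta)/\vartheta},\qquad dx=(W/A)\,h\,dF$$

define a smooth vacuum solution on a compact interval $[x_-,x_+]$. We now show that this happens in two cases.

#### 2. Existence of the core when $1/f_Q^2$ is convex

Convexity of $1/f_Q^2$ means $3f_{QQ}^2\ge f_Qf_{QQQ}$. Hence

$$H_{FFF}=\frac{3f_{QQ}^2-f_Qf_{QQQ}}{f_{QQ}^3}\le0 .$$

The data (19) give $D(F_+)\ge s^2-1-2s|H_{FF}(F_+)|/|Q_+|$. We fix $s$ so large that this is positive. The choice is independent of $\vartheta_+$.

Both $r_F$ and $\vartheta_F$ are proportional to $D$. Therefore $D_F=gD+r^2H_{FFF}/4$ for a function $g$ that is continuous along the solution. It follows that $D\exp(-\int g\,dF)$ is nonincreasing in $F$. So $D$ stays positive as we integrate downward from $F_+$.

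Next we bound the solution. Since $U\ge0$ and $U_{FF}<0$, we have $H_{FF}\le2U_F\le2H_F/F$. As long as $\vartheta\le1$, the constraint $\mathcal C_2=0$ and the bound $|M|\le\sqrt2Z$ give

$$0<D\le4s^2+1+2s|M|\le6s^2Z .$$

Thus $0<Fh\le12s/Z$. With $|P|\le Z$ and $|2P-M|\le\sqrt2Z$, Eq. (17) yields

$$\Big|\frac{d\ln r}{d\ln F}\Big|\le12s,\qquad\Big|\frac{d\ln\vartheta}{d\ln F}\Big|\le34s .\tag{20}$$

Choose $0<\vartheta_+<(F_-/F_+)^{34s}$. Then $\vartheta$ stays in a compact subset of $(0,1)$, and $r$ stays in a compact subset of $(0,\infty)$. The constraint $\mathcal C_2=0$ now bounds $M$, and $\mathcal C_1=0$ bounds $P$. Hence the solution reaches $F_-$.

#### 3. Existence of the core for small $\Lambda$

We now drop the convexity assumption. Let $f=f_0-2\Lambda$, where $f_0=Q-\alpha Q^2+O(Q^3)$ is fixed and $\alpha>0$. Then $U=2\Lambda-\alpha Q^2+O(Q^3)$. For small $\Lambda>0$ the standing assumptions hold, with

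$$Q_\pm=\mp\sqrt{2\Lambda/\alpha}\,\big(1+o(1)\big),\qquad \Delta:=F_+-F_-=4\alpha|Q_+|\big(1+o(1)\big).$$

Put $F=F_++y\Delta$ with $y\in[-1,0]$, and set $s=\hat s/\Delta$ and $r=sR$. As $\Lambda\to0$ at fixed $\hat s$, we have $1/s\to0$, while $F\to1$ and $H_{FF}\to-1/(2\alpha)$ uniformly. The system (17)–(18) converges, uniformly on compact sets, to

$$\begin{aligned}
R_y&=RP\hat h, & P_y&=\hat s+P(M-P)\hat h,\\
\vartheta_y&=2\vartheta(2P-M)\hat h, & M_y&=\hat s\kappa+(4PM-2P^2-M^2-1)\hat h .
\end{aligned}\tag{21}$$

Here $\hat h=\hat s\hat D/Z^2$, and $\hat D=\kappa-R^2/(8\alpha)$ is the limit of $D/s^2$. The initial radius tends to $R^2=16\alpha\sqrt{\kappa_+}/\hat s$, so $\hat D(0)=\kappa_+-2\sqrt{\kappa_+}/\hat s$.

Fix any $\vartheta_+\in(0,1)$. For $\hat s=2/\sqrt{\kappa_+}$, the limiting system has the explicit solution

$$\hat D=0,\qquad R^2=8\alpha\kappa_+,\qquad\vartheta=\vartheta_+,\qquad P=\frac{1+2y}{\sqrt{\kappa_+}},\qquad M=\kappa_+P .\tag{22}$$

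Now fix a slightly larger $\hat s$. The solution of Eq. (21) still exists on $[-1,0]$ and is as close to Eq. (22) as we wish. It has $\hat D(0)>0$, and $\hat D_y$ is proportional to $\hat D$, so $\hat D>0$ on the whole interval.

By continuous dependence, the exact system has a solution with $D>0$ and $0<\vartheta<1$ for all sufficiently small $\Lambda$. This solution is also as close to Eq. (22) as we wish.

#### 4. The throat and the exteriors

At $F_-$ we have $H=0$, so the constraints read

$$2PM=1+\kappa P^2,\qquad sM=1-\tfrac14r^2Q_-<1 .$$

The first relation shows that $|M|\ge1$ and that $P$ has the sign of $M$. The second excludes $M\ge1$. Hence $P(F_-)<0<P(F_+)$.

At any zero of $P$, Eq. (17) gives $P_F=s/F>0$. So $P$ has exactly one zero, and $r''>0$ there. This is the throat.

For $x\ge x_+$ and $x\le x_-$ we set $F=F_\pm$. Then $U=C=0$, and Eqs. (9)–(11) are the vacuum Einstein equations for any $u$. We attach the Schwarzschild metrics

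$$r'^2=1-\frac{2\mu_\pm}r,\qquad A\propto|r'|,\tag{23}$$

choosing the constants so that $r$, $r'$ and $A$ are continuous. Then $A'$ is continuous too, since $p_r=0$ gives $A'/A=(1-r'^2)/(2rr')$ on both sides of each junction. The radius increases outward from a point with $r'^2>0$, so neither exterior contains a horizon.

It remains to find an exterior connection with $Q=Q_\pm$. Write $u=e^{-\chi}\sqrt E/s$ and $Y=W(\cosh\chi-1)$. On a Schwarzschild metric, Eq. (12) becomes

$$Q=\bar Q-\frac{4s}VY',\qquad \bar Q:=\frac{4(1-sM)}{r^2}.$$

At the junction $\bar Q=Q_\pm$, because $\mathcal C_2=0$. In the exterior $\mathcal E_2=0$ with $\dot F=0$, and this gives

$$\frac{d\bar Q}{d\tau}=\frac{4sN}{r^2}>0 .$$

Therefore

$$Y(x)=\frac1{4s}\int_{x_\pm}^xV\,(\bar Q-Q_\pm)\,dx\tag{24}$$

is positive in each open exterior and has a nondegenerate double zero at the junction. The function $\chi=2\,\mathrm{arsinh}\sqrt{Y/2W}$ is then smooth up to the junction and vanishes there. This choice gives $Q=Q_\pm$ throughout the exterior and makes $u$ continuous.

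The resulting fields are smooth except at $x_\pm$. There the metric is $C^{1,1}$, and $F$ and $u$ are Lipschitz. Equations (9)–(12) contain only second derivatives of the metric and first derivatives of $F$ and $u$, so they have no delta-function terms. Also $C=0$ on all three pieces, so Eq. (5) holds across the junctions. The curvature has a finite jump, as it does at the surface of a star of uniform density.

Finally, Eq. (19) gives $2\mu_+/r(x_+)=4\vartheta_+/(1+3\vartheta_+)>0$. For the solution (22), the same ratio occurs at $x_-$, the radius is constant, and $\Lambda s^2R^2\to1$. The ratio takes every value in $(0,1)$ as $\vartheta_+$ varies. We have proved the following.

**Result 1.** *Each of the following theories has a geodesically complete vacuum traversable wormhole with $f_Q>0$ and no thin shell, whose metric is exactly Schwarzschild outside a compact range of $x$.*

*(a) The function $Qf_Q-f$ has two zeros. On the closed interval between them, $f_Q>0$, $f_{QQ}<0$ and $1/f_Q^2$ is convex. In this case at least one mass is positive.*

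*(b) The function is $f=f_0-2\Lambda$, where $f_0=Q-\alpha Q^2+O(Q^3)$, $\alpha>0$, and $\Lambda>0$ is sufficiently small. In this case both masses are positive. Given $\eta\in(0,1)$ and any tolerance, for all small enough $\Lambda$ one can arrange $2\mu_\pm/r_0\approx\eta$ and $\Lambda r_0^2\approx1$ within that tolerance.*

Case (a) contains $f=Q-\alpha Q^2-2\Lambda$ for $\alpha>0$ and $0<8\alpha\Lambda<1$. It also contains the shifted power law

$$f=\frac\lambda m\Big[\Big(1+\frac Q\lambda\Big)^m-1\Big]-2\Lambda,\qquad0<m\le\tfrac12,\tag{25}$$

for all $\lambda,\Lambda>0$. Indeed, $U=2\Lambda$ at $Q=0$, and $U\to-\infty$ both as $Q\to-\lambda$ and as $Q\to\infty$. Moreover $1/f_Q^2=(1+Q/\lambda)^{2-2m}$ is convex. For $1/2<m<1$ the model (25) falls under case (b).

### B. For anti-de Sitter ends

The pure power law has $U=(m-1)f\ne0$, so Result 1 does not apply to it. Suppose instead that at some value $Q_*$,

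$$F_*>0,\qquad f_{QQ}\neq0,\qquad U_*<0 .\tag{26}$$

Choose $0<\delta\le F_*/2$ and $U_0>0$ so that $U(F)$ is smooth and $U\le-U_0$ for $|F-F_*|\le\delta$. We take $a=-1$, $k>0$ and $C=\epsilon>0$, with $k$ and $\epsilon$ small.

Put $w=u-E/u$. For $E>0$, the relation $u=(w+\sqrt{w^2+4E})/2$ defines a smooth positive $u$ for every real $w$. The conditions $C=\epsilon$, $\rho-p_r=0$, $\rho+p_r+2p_t=0$ and $Q=U_F$ form the regular system

$$\begin{aligned}
F'&=-uz,\qquad z:=\frac{\epsilon u}{V(u^2+E)},\\
\Pi_1'&=A\big(F-\tfrac12r^2U-z\big),\qquad \Pi_1:=FVr'/r,\\
\Pi_2'&=V\big(-\tfrac12U+2kz/A^2\big),\qquad \Pi_2:=FVA'/A,\\
(Vw)'&=V\Big[\frac{U_F}2-\frac{1+r'^2}{r^2}-\frac{2A'r'}{Ar}\Big].
\end{aligned}\tag{27}$$

For any $r_0>0$, we start at $x=0$ with

$$r=r_0,\qquad A=1,\qquad r'=A'=0,\qquad F=F_*,\qquad u=\frac{F_*-r_0^2U_*/2}\epsilon .$$

These data give $p_r(0)=0$. Along the system we have $\rho=p_r=-p_t$, so Eq. (14) reduces to $(V^2p_r)'=0$. Hence all the vacuum equations hold.

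To prove global existence, consider the maximal interval of $x\ge0$ on which

$$|F-F_*|<\delta,\qquad kr^2/A^2<3/4,\qquad Ar>r_0/2 .\tag{28}$$

There $\sqrt E>1/(2r)$. Whatever the value of $u$, we then have

$$|F'|\le\frac\epsilon V,\qquad0<z\le\frac\epsilon{2V\sqrt E}<\frac\epsilon{Ar}.\tag{29}$$

For $\epsilon\le F_*r_0/12$ this gives $z<F/3$. Consequently

$$\Pi_2'\ge\tfrac12U_0V,\qquad0<(\Pi_1-\Pi_2)'=A\Big[F-z\Big(1+\frac{2kr^2}{A^2}\Big)\Big]\le FA .$$

So $r$, $A$ and $r/A$ increase for $x>0$, and $r''(0)>0$.

Next, $(FV')'=2\Pi_1'+\Pi_2'\ge3U_0V/2$. Hence $V'\ge\beta^2\int_0^xV\,dx$ with $\beta^2=U_0/F_*$, and therefore $V\ge r_0^2\cosh\beta x$. Since $r/A\ge r_0$, we also have $r^3\ge r_0V$. Using that $A$ increases, we obtain

$$|F-F_*|\le\frac{\pi\epsilon}{2\beta r_0^2},\qquad0\le\Big(\ln\frac rA\Big)'=\frac{\Pi_1-\Pi_2}{FV}\le\frac{3x}{r^2}\le\frac{3x}{r_0^2\cosh^{2/3}\beta x}.\tag{30}$$

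The last bound is integrable and independent of $\epsilon$ and $k$. For small $\epsilon$ and $k$, all three inequalities (28) therefore hold with a fixed margin.

The solution cannot blow up at finite $x$. Equation (27) gives $(FV')'\le\text{const}\cdot V$, which bounds $V$ and $V'$ on bounded intervals. The nonnegative quantities $r'/r$ and $A'/A$ are at most $V'/V$. The last equation in (27) then bounds $w$. The same estimates hold for $x\le0$, with $|x|$ in place of $x$.

By Eqs. (29) and (30), $F$ has limits $F_{\pm\infty}$, while $F'$ and $z$ tend to zero. Define $\ell_\pm>0$ by $3/\ell_\pm^2=-U(F_{\pm\infty})/(2F_{\pm\infty})$. As $x\to+\infty$, the quantity $q=V'/V\ge0$ obeys

$$q'+q^2+qF'/F\to9/\ell_+^2 .$$

Thus $q\to3/\ell_+$. By Eq. (30), both $r'/r$ and $A'/A$ tend to $1/\ell_+$, and by Eq. (27) their derivatives tend to zero. The curvature therefore tends to that of anti-de Sitter space of radius $\ell_+$, and $r/A$ has a finite positive limit. The other end behaves in the same way.

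**Result 2.** *If Eq. (26) holds at one value of $Q$, then for every $r_0>0$ there is a smooth, geodesically complete vacuum traversable wormhole with throat radius $r_0$. Its curvature approaches that of anti-de Sitter space at both ends. The coupling $f_Q$ can be kept arbitrarily close to $F_*$ everywhere.*

For $f=\gamma Q^m$ with $\gamma>0$ and $0<m<1$, Eq. (26) holds at every $Q_*>0$. This includes the whole range of exponents of Ref. [5]. It also holds at small $Q_*\neq0$ for every $f=Q-\alpha Q^2+O(Q^3)$ with $\alpha>0$.

For the power law, $U/F=(m-1)Q/m$ tends to zero with $Q_*$. If $\delta/F_*$ and $\epsilon/F_*$ also tend to zero, the metric equations in (27) tend to $(Arr')'=A$ and $(r^2A')'=0$. The metric then converges on compact sets to the Ellis wormhole, $A=1$ and $r^2=r_0^2+x^2$. The connection here plays the part of the phantom scalar in the anti-de Sitter Ellis wormholes of GR [12].

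## V. Energy conditions and equilibrium

Since $T_{\mu\nu}=0$, the null, weak, strong and dominant energy conditions on matter hold everywhere. The effective tensor $T^{\rm eff}_{\mu\nu}=\mathring G_{\mu\nu}$ violates the NEC at the throat, as it must for any wormhole. At the throat, Eqs. (9) and (10) give

$$\rho+p_r=-\frac{2Fr''}{r_0}+2F'\Big(au+\frac k{A^2u}\Big).\tag{31}$$

If $F$ is constant, the NEC and the flare-out condition force $F\le0$. In our solutions $F>0$, and the connection term cancels the first term exactly.

The Tolman–Oppenheimer–Volkoff balance for $T^{\rm eff}_{\mu\nu}$ is the contracted Bianchi identity. It holds automatically and gives no information about stability.

## VI. Scalar perturbations and quasinormal modes

The standard positivity argument settles the mode stability of a massless test field on both families. Write the field as $e^{-i\omega t}Y_{lm}\Psi/r$ and set $dr_*=dx/A$. Then

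$$-\frac{d^2\Psi}{dr_*^2}+\Big[\frac{l(l+1)A^2}{r^2}+\frac1r\frac{d^2r}{dr_*^2}\Big]\Psi=\omega^2\Psi .$$

For a mode with no boundary contribution, integration by parts gives

$$\int\Big[r^2\Big|\frac d{dr_*}\frac\Psi r\Big|^2+\frac{l(l+1)A^2}{r^2}|\Psi|^2\Big]dr_*=\omega^2\int|\Psi|^2dr_* .\tag{32}$$

With Schwarzschild ends, a quasinormal mode behaves as $c_\pm e^{\pm i\omega r_*}$ for $r_*\to\pm\infty$. If $\operatorname{Im}\omega>0$, it decays at both ends. Equation (32) would then give $\omega^2>0$, a contradiction.

If $\omega$ is real and nonzero, constancy of $\operatorname{Im}(\bar\Psi\,d\Psi/dr_*)$ gives $\omega(|c_+|^2+|c_-|^2)=0$, so the mode vanishes. Hence every nonzero quasinormal frequency has $\operatorname{Im}\omega<0$, for all $l$ and all the wormholes of Result 1.

With anti-de Sitter ends and Dirichlet conditions, Eq. (32) shows that all frequencies are real.

## VII. Conclusion

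The flat connection of $f(Q)$ gravity can hold a traversable wormhole open with no matter and with positive gravitational coupling. For the power-law model, this gives smooth vacuum wormholes of every throat radius for all $0<m<1$, with anti-de Sitter ends. For the concave models of Result 1, it gives asymptotically flat vacuum wormholes whose exterior metrics are exactly Schwarzschild. Both masses can be positive.

The asymptotically flat solutions are only piecewise smooth, and $Q$ takes nonzero constant values in their exteriors. We have not obtained flat ends for the pure power law. The stability statement concerns test fields only. Since $f(Q)$ gravity is known to have ghost and strong-coupling problems on cosmological backgrounds [13], we make no claim about coupled perturbations of the metric and the connection.

## Appendix: Calculation of the connection and the field equations

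Let $\nabla$ be the connection defined by Eq. (7), and let $|\xi|^2=\xi^i\xi^i$. Then

$$\nabla\nabla\ln\xi^0=-(\nu+2)^2d\sigma^2,\qquad\nabla\nabla\ln|\xi|=d\Omega^2-(\nu\,d\sigma+d\psi)^2 .$$

Since $\psi=\ln|\xi|-\frac\nu{\nu+2}\ln\xi^0$, we find

$$\nabla\nabla\psi=d\Omega^2+2k\,dt^2-2c(1+2\nu)\,dt\,d\psi+\frac{1+2\nu+3\nu^2}{2\nu}\,d\psi^2 .$$

Comparison with $\nabla_\alpha\nabla_\beta\psi=\partial_\alpha\partial_\beta\psi-u\Gamma^x{}_{\alpha\beta}$ gives

$$\Gamma^x{}_{tt}=-\frac{2k}u,\qquad\Gamma^x{}_{tx}=c(1+2\nu),\qquad\Gamma^x{}_{\theta\theta}=-\frac1u,\qquad\Gamma^x{}_{xx}=\frac{u'}u-\frac{1+2\nu+3\nu^2}{2\nu}\,u .$$

The Jacobian of Eq. (7) is proportional to $u\sin\theta\,e^{2(1+2\nu)\sigma+3\psi}$. Its logarithmic derivatives are

$$\Gamma^\alpha{}_{\alpha t}=2c(1+2\nu)=2\Gamma^x{}_{tx},\qquad\Gamma^\alpha{}_{\alpha x}=\frac{u'}u-\frac{1+2\nu^2}\nu\,u=\Gamma^x{}_{xx}+2au .\tag{A1}$$

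The $tx$ component of Eq. (4) is $F'(\tfrac12\Gamma^\alpha{}_{\alpha t}-\Gamma^x{}_{tx})=0$. The other off-diagonal components vanish by spherical symmetry. Subtracting the Levi-Civita connection gives

$$L^x{}_{tt}=-\frac{2k}u-AA',\qquad L^x{}_{\theta\theta}=rr'-\frac1u,\qquad L^x{}_{xx}-L^\alpha{}_{\alpha x}=\frac{V'}V-2au,$$

$$J^x=\frac{2V'}V-2\Big(au+\frac Eu\Big).\tag{A2}$$

Substitution into Eqs. (2) and (4) yields Eqs. (9)–(12).

In Eq. (5), the variation $\delta J^x$ contains no second $x$-derivative of $\zeta$. After integrating by parts in $t$ and the angles, the integrand takes the form $B_\alpha\zeta^\alpha+\tilde B_\alpha\partial_x\zeta^\alpha$. By symmetry, $B$ and $\tilde B$ have only $t$ and $x$ components, which depend on $x$ alone. They are therefore determined by the vector fields $\zeta=\zeta^t(x)\partial_t+\zeta^x(x)\partial_x$. For these fields $\delta\psi=u\zeta^x$, and

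$$\delta J^x=\big(2\Gamma^x{}_{tx}-\Gamma^\alpha{}_{\alpha t}\big)(\zeta^t)'-2\Big(a-\frac E{u^2}\Big)(u\zeta^x)' .$$

The first term vanishes by Eq. (A1). Equation (5) thus becomes $\int C\,(u\zeta^x)'\,dx=0$, which is Eq. (13). This reduction used no integration by parts in $x$, so it also applies to the Lipschitz functions $F$ and $u$ of Section IV A.

## References

[1] H. G. Ellis, J. Math. Phys. **14**, 104 (1973); K. A. Bronnikov, Acta Phys. Pol. B **4**, 251 (1973).

[2] M. S. Morris and K. S. Thorne, Am. J. Phys. **56**, 395 (1988).

[3] J. Beltrán Jiménez, L. Heisenberg and T. Koivisto, Phys. Rev. D **98**, 044048 (2018).

[4] Z. Hassan, S. Mandal and P. K. Sahoo, arXiv:2102.00915; A. Banerjee, A. Pradhan, T. Tangphati and F. Rahaman, arXiv:2109.15105.

[5] J. Goswami, R. J. Borah and U. D. Goswami, *Traversable wormholes in $f(Q)$ gravity: Energy conditions, stability and quasinormal modes*, arXiv:2605.07224.

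[6] D. Zhao, *Covariant formulation of $f(Q)$ theory*, arXiv:2104.02483.

[7] F. D'Ambrosio, S. D. B. Fell, L. Heisenberg and S. Kuhn, *Black holes in $f(\mathbb Q)$ gravity*, arXiv:2109.03174.

[8] S. Bahamonde and L. Järv, *Coincident gauge for static spherical field configurations in symmetric teleparallel gravity*, arXiv:2208.01872.

[9] N. Dimakis, P. A. Terzis, A. Paliathanasis and T. Christodoulakis, *Static, spherically symmetric solutions in $f(Q)$-gravity and in nonmetricity scalar-tensor theory*, arXiv:2410.04513.

[10] I. Ayuso, M. Bouhmadi-López, C.-Y. Chen and K. Dialektopoulos, *New traversable wormholes without invoking exotic matter in $f(Q)$ from the freedom of different connections*, arXiv:2611.21658.

[11] M. Calzà and L. Sebastiani, *A class of static spherically symmetric solutions in $f(Q)$-gravity*, arXiv:2208.13033.

[12] J. L. Blázquez-Salcedo, X. Y. Chew, J. Kunz and D.-h. Yeom, Eur. Phys. J. C **81**, 858 (2021).

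[13] D. A. Gomes, J. Beltrán Jiménez, A. Jiménez Cano and T. S. Koivisto, Phys. Rev. Lett. **132**, 141401 (2024).
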